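\documentclass[a4paper,12pt]{article}
\usepackage[top=2cm,bottom=2.5cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{facts}[definition]{Facts}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\tD}{\widetilde D}

\begin{document}
\renewcommand\theenumi{\alph{enumi}}
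\renewcommand\labelenumi{\rm\theenumi)}

\begin{center}
{\Large\bf Adiabatic groupoid and first order operators:\\[2pt]
a short proof of the Debord--Skandalis Morita equivalence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\centerline{\bf Abstract}
\medskip
Debord and Skandalis proved that the extension of order $0$ pseudodifferential operators on a Lie groupoid is Morita equivalent to an extension obtained from its adiabatic groupoid by a crossed product with $\R_+^*$. We give a short proof which involves only compactly supported smooth functions. We build the bimodule from the left ideal generated by the rescaled first order operators $tD$. The analysis then comes down to one algebraic identity and one change of variable. We check that the bimodule is the one of Debord and Skandalis, and we prove that it is stable without using unbounded multipliers.

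\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The analytic index of a Lie groupoid $G\rightrightarrows M$, with algebroid $\gA G$, can be read on two extensions of $C^*$-algebras. The first one was introduced by A.~Connes \cite{Co} for foliations, and in \cite{MP,NWX} in general. It is the pseudodifferential extension
\begin{equation}\label{ext1}
0\to C^*(G)\longrightarrow\Psi^*(G)\stackrel{\sigma_0}{\longrightarrow}C_0(S^*\gA G)\to0.
\end{equation}
The second one comes from the adiabatic groupoid $G_{ad}^+=G\times\R_+^*\sqcup\gA G\times\{0\}$. Evaluation at $t=0$ maps $C^*(G_{ad}^+)$ onto $C_0(\gA^*G)$. Let $J(G)$ be the ideal of those elements whose image vanishes on the zero section. The group $\R_+^*$ acts on $J(G)$ by rescaling $t$, and one obtains an extension
\begin{equation}\label{ext2}
0\to C^*(G)\otimes\cK\longrightarrow J(G)\rtimes\R_+^*\longrightarrow C_0(S^*\gA G)\otimes\cK\to0.
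\end{equation}

After the case of a pair groupoid had been studied in \cite{AMMS}, C.~Debord and G.~Skandalis \cite{DS} proved that \emph{the extensions \eqref{ext1} and \eqref{ext2} are Morita equivalent}. Their bimodule $\cE$ is the completion of a space $\cJ(G)$ of Schwartz functions on $G_{ad}^+$ for the inner product
$$\langle f|g\rangle=\int_0^{\infty}f_t^*g_t\,\frac{dt}t.$$
It is a full Hilbert $\Psi^*(G)$-module, and $\cK(\cE)=J(G)\rtimes\R_+^*$. Our aim is to give a simpler proof of this theorem.

We know of three earlier approaches. In \cite{DS}, one shows that the Schwartz space is an algebra and that $\cJ(G)$ is an ideal. A rapid decay estimate in all Schwartz semi-norms is proved by means of the adiabatic groupoid of $G_{ad}$. Pseudodifferential operators are then written as integrals of elements of $\cJ(G)$, in order to make them act on $\cJ(G)$. A second approach, indicated at the end of \cite{DS} and developed in \cite{DS2,Cr}, identifies $J(G)$ with a crossed product $\Psi^*(G)\rtimes\R$. It relies on complex powers of elliptic operators (see \cite{Va}). The third one, which is the closest to ours, is due to E.~Ewert \cite{Ew} and concerns filtered manifolds. She applies the generalized fixed point algebras of Rieffel and Meyer \cite{Ri,Me} to a Schwartz algebra, and then compares the result with the calculus of \cite{EY}.

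We work instead in the algebra $\cA=C_c^\infty(G_{ad}^+)$, with the \emph{left} ideal spanned by the families $f_t=t\,a_tD$, where $a\in\cA$ and $D$ is a first order differential operator on $G$. All the cancellation that is needed is carried by the factor $tD$. If $g_t=t\,a'_tD'$ is a second such family, the two inner products of the bimodule are governed by
$$f_t^*g_t=D^*\,(t^2a_t^*a'_t)\,D'\qquad\text{and}\qquad f_t\,g_{ut}^*=ut^2\;a_t\,(DD'^*)\,a'^{\,*}_{ut}.$$
In the first formula, the middle factor is absolutely integrable, and a change of variable shows that its integral is pseudodifferential of order $-2$. In the second one, $DD'^*$ can be absorbed by either of its neighbours, which gives the bound $\min(u,u^{-1})$ up to a constant. The theorem requires no further estimate. In particular, the right action of $\Psi^*(G)$ need not be constructed beforehand: it comes out of the proof.

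The formulas for the inner products, and the idea of comparing the algebras on the ideal and on the quotient, are taken from \cite{DS}. Our Lemma~\ref{order} is an absolutely convergent variant of \cite[Theorem~3.7]{DS}, and we prove it directly. Obtaining the right-hand algebra as the span of the inner products is Rieffel's method \cite{Ri}, also used in \cite{Ew}. Trading a derivative for a ratio of scales is a classical way to get almost orthogonality (see \cite{St}). Rescaled vector fields and integrals over deformation groupoids are also basic tools in \cite{AMY,Mo}. What we add is the choice of the left ideal and the resulting proof.

The plan is the following.
\begin{itemize}
\item Section 1 fixes the notation and states the standard facts that we use.
\item Section 2 introduces the left ideal and contains the two computations.
\item Section 3 proves the Morita equivalence (Theorem~\ref{main}). Its last two subsections, on which that proof does not depend, identify our bimodule with the one of \cite{DS} and show that $J(G)\rtimes\R_+^*\simeq\Psi^*(G)\otimes\cK$.
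\end{itemize}

\noindent\textbf{Standing assumptions.} \emph{Groupoids are Hausdorff and second countable. We do not assume that $M$ is compact. The groupoid $C^*$-algebras are either all full or all reduced; the proof is the same in both cases.}

\section{The groupoids and their algebras}

\subsection{Pseudodifferential operators}

Put $B=C^*(G)$ and let $p$ be the rank of $\gA G$. We fix a Euclidean metric on $\gA G$. It determines a Haar system, so that we may treat densities as functions. It also identifies $S^*\gA G$ with the unit sphere bundle of $\gA^*G$. Convolution is denoted by juxtaposition. The $C^*$-norm of a kernel $f$ is at most $\|f\|_1$, the supremum of the integrals of $|f|$ over the fibers of $r$ and $s$.

Choose an exponential map $\theta:V'\to V$, from a neighborhood of the zero section of $\gA G$ onto a neighborhood of $M$ in $G$, such that $r(\theta(x,X))=x$. We use $(x,X)$ as coordinates on $V$. A hat denotes the Fourier transform in $X$.

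A smooth function $\beta$ on $\gA^*G$ is a \emph{classical symbol of order $m$} if $\varepsilon^m\beta(x,\omega/\varepsilon)$ extends to a smooth function of $((x,\omega),\varepsilon)\in S^*\gA G\times[0,1]$. The Taylor series at $\varepsilon=0$ is the usual expansion in homogeneous terms. The space $\cP_m(G)$ of compactly supported pseudodifferential operators of order $m$ consists of the convolution operators by kernels $k+P$. Here $k\in C_c^\infty(G)$, and $P$ is a distribution with compact support in $V$ such that $\widehat P$ is a classical symbol of order $m$. The principal symbol $\sigma_m$ is the leading homogeneous term of $\widehat P$.

\begin{facts}[\cite{MP,NWX,Va}; see also \cite{Na}]\label{facts}\leavevmode
\begin{enumerate}
\item The elements of $\cP_m(G)$ are multipliers of $C_c^\infty(G)$. We have $\cP_m(G)^*=\cP_m(G)$ and $\cP_m(G)\cP_n(G)\subset\cP_{m+n}(G)$. Principal symbols respect adjoints and products.
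\item The elements of $\cP_0(G)$ extend to multipliers of $B$. Their norm closure $\Psi^*(G)$ fits in the exact sequence \eqref{ext1}.
\end{enumerate}
\end{facts}

\subsection{The adiabatic groupoid}

By definition of the smooth structure of $G_{ad}^+$ (see \cite{MP,NWX}), the convolution algebra $\cA=C_c^\infty(G_{ad}^+)$ consists of the families $a=(a_t)_{t>0}$ in $C_c^\infty(G)$ of the form
\begin{equation}\label{chart}
a=k+[\varphi],\qquad\text{where}\quad[\varphi]_t(x,X)=t^{-p}\varphi(x,X/t,t).
\end{equation}
Here $k\in C_c^\infty(G\times\R_+^*)$, and $\varphi\in C_c^\infty(\gA G\times\R_+)$ is such that $(x,tX)\in V'$ for all $(x,X,t)$ in its support. Products and adjoints are taken for each $t$ separately, and $\|a_t\|_1$ is bounded. We put $\hat a_0(x,\xi)=\hat\varphi(x,\xi,0)$.

The maps $a\mapsto a_t$ and $a\mapsto\hat a_0$ extend to morphisms from $C^*(G_{ad}^+)$ to $B$ and to $C_0(\gA^*G)$. The latter is onto, and its kernel is $J_0(G)=C_0(\R_+^*;B)$; for the reduced algebras, this holds because the groupoid $\gA G$ is amenable. By definition,
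$$J(G)=\{a\in C^*(G_{ad}^+);\ \hat a_0|_M=0\}.$$
The action of $u\in\R_+^*$ is given by $\alpha_u(a)_t=a_{ut}$. It transforms $\hat a_0(x,\xi)$ into $\hat a_0(x,u\xi)$.

\subsection{The crossed product}\label{crossed}

Put $C=J(G)\rtimes_\alpha\R_+^*$ and $I=J_0(G)\rtimes_\alpha\R_+^*$. Let $\lambda_u$ be the canonical unitary multipliers of $C$, and write $L^2=L^2(\R_+^*,dt/t)$. We use two Hilbert modules.

The Hilbert $B$-module $H=L^2\otimes B$ is the completion of $C_c(\R_+^*;B)$. The Hilbert $C_0(S^*\gA G)$-module $F=C_0(S^*\gA G;L^2)$ is the completion of $C_c(\gA^*G\setminus M)$. Their inner products are
$$\langle\eta|\zeta\rangle=\int_0^\infty\eta_t^*\zeta_t\,\frac{dt}t,\qquad
\langle\phi|\psi\rangle(x,\xi)=\int_0^\infty\overline{\phi(x,t\xi)}\,\psi(x,t\xi)\,\frac{dt}t.$$
They carry covariant representations of $(C^*(G_{ad}^+),\R_+^*)$, namely
$$(a\eta)_t=a_t\eta_t,\quad(\lambda_u\eta)_t=\eta_{ut};\qquad a\phi=\hat a_0\phi,\quad(\lambda_u\phi)(x,\xi)=\phi(x,u\xi).$$
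These integrate to morphisms $\pi:C\to\cL(H)$ and $\bar\pi:C\to\cL(F)$. Recall that $C_0(\R_+^*)\rtimes\R_+^*=\cK(L^2)$, and note that $\gA^*G\setminus M=S^*\gA G\times\R_+^*$. It follows that
\begin{itemize}
\item $\pi$ restricts to an isomorphism from $I$ onto $\cK(H)=B\otimes\cK$;
\item $\bar\pi$ maps $C$ onto $\cK(F)=C_0(S^*\gA G)\otimes\cK$, with kernel $I$.
\end{itemize}
This is the exact sequence \eqref{ext2}.

\section{The smooth module}

\subsection{First order operators and the left ideal $\cE_c$}

Let $\cD\subset\cP_1(G)$ be the space of differential operators of order at most $1$. It is spanned by $C_c^\infty(M)$ and the compactly supported sections of $\gA G$, and it is closed under adjoints. For $D\in\cD$, we denote by $\tD$ the family $(tD)_{t>0}$.

Right convolution by $D$ is a differential operator along the fibers of $r$. On $V$ it therefore reads $\sum_jc_j(x,X)\partial_{X_j}+c(x,X)$, and $\sigma_1(D)(x,\xi)=i\sum_jc_j(x,0)\xi_j$. Hence
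\begin{equation}\label{local}
[\varphi]\tD=\Big[\sum_jc_j(x,tX)\,\partial_{X_j}\varphi+t\,c(x,tX)\,\varphi\Big].
\end{equation}
Thus $\cA\tD\subset\cA$, and $\tD\cA\subset\cA$ by taking adjoints. For $a\in\cA$ and $f=a\tD$, we have
\begin{equation}\label{rules}
\hat f_0=\hat a_0\,\sigma_1(D)\qquad\text{and}\qquad\alpha_u(f)=u\,\alpha_u(a)\tD.
\end{equation}

\begin{definition}
We denote by $\cE_c$ the linear span of the elements $a\tD$, with $a\in\cA$ and $D\in\cD$.
\end{definition}

By \eqref{rules}, $\cE_c$ is an $\alpha$-invariant left ideal of $\cA$, contained in $J(G)$. It contains every $k\in C_c^\infty(G\times\R_+^*)$: take $a_t=k_t/t$ and $D\in C_c^\infty(M)$ equal to $1$ on a large enough compact set. For $f\in\cE_c$, the function $\hat f_0$ is a Schwartz function which vanishes on $M$ and has compact support in $x$. It is therefore an element of $F$.

\begin{lemma}\label{dense}
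The functions $\hat f_0$, for $f\in\cE_c$, are dense in $F$ and in $C_0(\gA^*G\setminus M)$.
\end{lemma}
\begin{proof}
Since $\cE_c$ is a left ideal, their closure in either space is stable under multiplication by $C_0(\gA^*G)$. By \eqref{rules}, they have no common zero outside $M$. By a partition of unity, the closure therefore contains $C_c(\gA^*G\setminus M)$.
\end{proof}

\subsection{Two computations}

\begin{lemma}\label{orth}
For $f,g\in\cE_c$, we have $\|f\alpha_u(g^*)\|=O(\min(u,u^{-1}))$.
\end{lemma}
\begin{proof}
We may assume that $f=a\tD$ and $g=a'\tD'$. The value of $f\alpha_u(g^*)$ at $t$ is then $ut^2\,a_tDD'^*a'^{\,*}_{ut}$. Grouping the factors in two ways, we get
\begin{equation}\label{identity}
f\alpha_u(g^*)=u\,\big(a\tD\tD'^*\big)\,\alpha_u(a'^*)=u^{-1}\,a\,\alpha_u\big(\tD\tD'^*a'^*\big).
\end{equation}
The elements $a\tD\tD'^*$ and $\tD\tD'^*a'^*$ belong to $\cA$ and do not depend on $u$, and $\alpha_u$ is isometric.
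\end{proof}

\begin{lemma}\label{order}
For $a\in\cA$, the norm convergent integral $P_a=\int_0^\infty t\,a_t\,dt$ belongs to $\cP_{-2}(G)$. Its principal symbol is $\int_0^\infty t\,\hat a_0(x,t\xi)\,dt$.
\end{lemma}
\begin{proof}
The term $k$ of \eqref{chart} contributes an element of $C_c^\infty(G)$, so let $a=[\varphi]$. The $a_t$ are bounded for $\|\cdot\|_1$, vanish for large $t$, and are supported in a fixed compact subset of $V$. Hence $P_a$ is the convolution by an integrable kernel with compact support in $V$. The Fourier transform of this kernel is the smooth function
$$\beta(x,\xi)=\int_0^\infty t\,\hat\varphi(x,t\xi,t)\,dt.$$
For $\|\omega\|=1$, the change of variable $t=\varepsilon v$ gives
$$\varepsilon^{-2}\beta(x,\omega/\varepsilon)=\int_0^\infty v\,\hat\varphi(x,v\omega,\varepsilon v)\,dv.$$
All the derivatives of $\hat\varphi$ decay rapidly in $\xi$, uniformly in $(x,t)$. We may thus differentiate under the integral sign, and the right-hand side is smooth up to $\varepsilon=0$. So $\beta$ is a classical symbol of order $-2$, and setting $\varepsilon=0$ gives its leading term.
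\end{proof}

\section{The Hilbert module $\cE$}

\subsection{Families as operators}\label{families}

Let $f=(f_t)_{t>0}$ be a continuous family in $B$. Suppose that $b\mapsto(f_tb)_{t>0}$ maps $C_c^\infty(G)$ to $H$ and is bounded for the norm of $B$. We then denote by $T_f:B\to H$ its continuous extension. For $\eta\in C_c(\R_+^*;B)$, we have $\langle T_fb|\eta\rangle=b^*\int f_t^*\eta_t\,dt/t$. Since $T_f$ is bounded and these $\eta$ are dense, it follows that $T_f\in\cL(B,H)$, with
\begin{equation}\label{adjoint}
T_f^*\eta=\int_0^\infty f_t^*\eta_t\,\frac{dt}t.
\end{equation}
We identify $H$ with the subspace $\cK(B,H)$ of $\cL(B,H)$, an element $\eta$ acting by $b\mapsto\eta b$. As usual, $\vartheta_{\phi,\psi}$ denotes the operator $\phi\langle\psi|\,\cdot\,\rangle$ on a Hilbert module.

\begin{proposition}\label{products}
The operator $T_f$ is defined for every $f\in\cE_c$. Let $f,g\in\cE_c$.
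\begin{enumerate}
\item We have $T_f^*T_g\in\cP_0(G)$ and $\sigma_0(T_f^*T_g)=\langle\hat f_0|\hat g_0\rangle$.
\item The function $u\mapsto f\alpha_u(g^*)$ defines an element $\kappa_{f,g}$ of $C$. It satisfies $\pi(\kappa_{f,g})=T_fT_g^*$ and $\bar\pi(\kappa_{f,g})=\vartheta_{\hat f_0,\hat g_0}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $f=a\tD$ and $g=a'\tD'$.

a) For $b\in C_c^\infty(G)$, the family $f_tb=t\,a_t(Db)$ has norm $O(t)$ and vanishes for large $t$, so it belongs to $H$. For $b,b'\in C_c^\infty(G)$,
$$\int_0^\infty(f_tb)^*(g_tb')\,\frac{dt}t=b^*Qb',\qquad\text{where}\quad Q=D^*P_{a^*a'}D'.$$
By Lemma~\ref{order}, $Q\in\cP_0(G)$, so $Q$ is bounded. Taking $g=f$ shows that $T_f$ is defined, and then $T_f^*T_g=Q$. The formula for $\sigma_0(Q)$ follows from Lemma~\ref{order} and \eqref{rules}, because $\sigma_1(D)$ and $\sigma_1(D')$ are linear in $\xi$.

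b) By Lemma~\ref{orth}, the function belongs to $L^1(\R_+^*,du/u;J(G))\subset C$. For $\eta\in C_c(\R_+^*;B)$, formula \eqref{adjoint} gives
$$(\pi(\kappa_{f,g})\eta)_t=\int_0^\infty f_t\,g_{ut}^*\,\eta_{ut}\,\frac{du}u=f_t\,T_g^*\eta.$$
The computation on $F$ is identical.
\end{proof}

\subsection{The Morita equivalence}

\begin{theorem}[Debord--Skandalis]\label{main}
Let $\cE$ be the norm closure of $\{T_f;\ f\in\cE_c\}$ in $\cL(B,H)$.
\begin{enumerate}
\item For the inner product $\langle S|T\rangle=S^*T$ and the right action by composition, $\cE$ is a full Hilbert $\Psi^*(G)$-module.
\item Left composition with $\pi$ is an isomorphism from $J(G)\rtimes\R_+^*$ onto $\cK(\cE)$.
\item We have $\cE\,C^*(G)=H$, and $T_f\mapsto\hat f_0$ induces an isomorphism of bimodules $\cE/H\simeq F$.
\end{enumerate}
In other words, $0\to H\to\cE\to F\to0$ is a Morita equivalence between the extensions \eqref{ext2} and \eqref{ext1}.
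\end{theorem}

\begin{proof}
Since $C_c^\infty(G\times\R_+^*)\subset\cE_c$, we have $H\subset\cE$. By Proposition~\ref{products}.a), the map $T_f\mapsto\hat f_0$ extends to a contraction $\rho:\cE\to F$, and
\begin{equation}\label{symbol}
S^*T\in\Psi^*(G),\qquad\sigma_0(S^*T)=\langle\rho(S)|\rho(T)\rangle\qquad(S,T\in\cE).
\end{equation}
By Lemma~\ref{dense}, $\rho$ has dense range.

\smallskip\noindent\emph{The left action.} For $a\in\cA$ and $f\in\cE_c$, we have $aT_f=T_{af}$ and $\lambda_uT_f=T_{\alpha_u(f)}$. So $\cE$ is stable under $C^*(G_{ad}^+)$ and $\R_+^*$, and $\rho$ commutes with both actions. The action of $\R_+^*$ on $\cE$ is continuous, because
$$\|(\lambda_u-1)T_f\|^2=\|(\lambda_u-1)T_fT_f^*(\lambda_u-1)^*\|\le2\|(\lambda_u-1)\kappa_{f,f}\|\longrightarrow0\quad(u\to1).$$
Integrating, we get $\pi(c)T\in\cE$ and $\rho(\pi(c)T)=\bar\pi(c)\rho(T)$ for $c\in C$ and $T\in\cE$.

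This action is faithful. Indeed, if $\pi(c)\cE=0$, then $\bar\pi(c)$ vanishes on the range of $\rho$, so $c\in I$. As $\pi(c)H=0$ and $\pi$ is injective on $I$, we get $c=0$. From now on we identify $C$ with $\pi(C)$.

\smallskip\noindent\emph{The two algebras.} Let $C'$ and $\Psi'$ be the closed linear spans of $\cE\cE^*$ and $\cE^*\cE$. By Proposition~\ref{products}, $C'\subset C$ and $\Psi'\subset\Psi^*(G)$. In particular,
$$\cE\cE^*\cE\subset C\cE\subset\cE.$$
Therefore $C'$ and $\Psi'$ are $C^*$-algebras, and $\cE\Psi'\subset\cE$.

Since $H\subset\cE$, we have $C'\supset\cK(H)=I$ and $\Psi'\supset B$. The $C^*$-algebras $\bar\pi(C')$ and $\sigma_0(\Psi')$ contain respectively $\vartheta_{\phi,\psi}$ and $\langle\phi|\psi\rangle$, for all $\phi,\psi$ in a dense subspace of $F$. They are thus equal to $\cK(F)$ and $C_0(S^*\gA G)$. By exactness of \eqref{ext2} and \eqref{ext1}, we conclude that
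$$C'=C\qquad\text{and}\qquad\Psi'=\Psi^*(G).$$
The second equality proves a). The first one proves b), since $ST^*$ acts on $\cE$ as $\vartheta_{S,T}$.

\smallskip\noindent\emph{The ideal and the quotient.} We have $H=HB\subset\cE B\subset\cL(B,H)B\subset H$. The quotient $\cE/\cE B$ is a Hilbert module over $\Psi^*(G)/B$, with inner product $\sigma_0(S^*T)$. By \eqref{symbol}, $\rho$ induces a map from this module to $F$ which preserves inner products. Having dense range, this map is unitary. We have seen that it commutes with the left actions, and c) follows.
\end{proof}

\subsection{Comparison with the Schwartz module}

We now check that $\cE$ is the bimodule of \cite{DS}. Let $\cS$ be the space of Schwartz functions $\varphi$ on $\gA G\times\R_+$ such that $(x,tX)$ stays in a compact subset of $V'$ when $(x,X,t)$ runs over the support of $\varphi$. In our coordinates, the space $\cJ(G)$ of \cite[\S\S1.5 and 3.1]{DS} consists of the families $k+[\varphi]$ where:
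\begin{itemize}
\item $k$ is smooth, the $k_t$ are supported in a fixed compact subset of $G$, and $k$ and its derivatives decay rapidly as $t\to0$ and as $t\to\infty$;
\item $\varphi\in\cS$, and $\hat\varphi$ vanishes to infinite order along $\{\xi=0,\ t=0\}$.
\end{itemize}

\begin{proposition}\label{same}
The operators $T_f$, for $f\in\cJ(G)$, are defined and form a dense subspace of $\cE$.
\end{proposition}
\begin{proof}
Fix a compact set $K\subset V'$, and consider the $\varphi\in\cS$ such that $(x,tX)\in K$ on their support. For these functions, the operation \eqref{local} is continuous in the Schwartz topology, and
\begin{equation}\label{l1}
\|[\varphi]_t\|_1\le c_K\,\sup_{x,X}\,(1+\|X\|)^{p+1}|\varphi(x,X,t)|.
\end{equation}
Indeed, on $\theta(K)$ the length of the coordinate $X$ is comparable to the distance to $M$, and each fiber of $r$ or $s$ meets $M$ transversally in one point.

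\smallskip\noindent\emph{First, $T_{[\varphi]\tD}\in\cE$ for $\varphi\in\cS$ and $D\in\cD$.} For $a\in\cA$, Proposition~\ref{products}.b) and \eqref{identity} give
$$\|T_{a\tD}\|^2\le\|a\|\,\|a\tD\tD^*\|\int_0^\infty\min(u,u^{-1})\,\frac{du}u=2\,\|a\|\,\|a\tD\tD^*\|.$$
Cutting off $\varphi$, we get compactly supported functions $\varphi_n$ which converge to $\varphi$ in the Schwartz topology, with the same $K$. By the last inequality and \eqref{l1}, the sequence $T_{[\varphi_n]\tD}$ converges in $\cE$. Its limit is $T_{[\varphi]\tD}$, since $[\varphi_n]_t\to[\varphi]_t$ in $B$ uniformly in $t$. The image of this limit under $\rho$ is $\hat\varphi(x,\xi,0)\,\sigma_1(D)(x,\xi)$.

\smallskip\noindent\emph{Next, $T_f\in\cE$ for $f=k+[\varphi]\in\cJ(G)$.} Given a Schwartz function $\phi$ on $\gA^*G$ with compact support in $x$, let $\check\phi$ be its inverse Fourier transform. Define $e(\phi)\in\cS$ by
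$$e(\phi)(x,X,t)=\check\phi(x,X)\,\chi(x,tX)\,\chi'(t).$$
Here $\chi\in C_c^\infty(V')$ equals $1$ near the zero section over that support, and $\chi'\in C_c^\infty(\R_+)$ equals $1$ near $0$.

Choose $D_1,\dots,D_n\in\cD$ such that $q=\sum_j|\sigma_1(D_j)|^2$ is positive definite in $\xi$ for all $x$ in the projection of $K$ to $M$. The function $\hat f_0=\hat\varphi(\cdot,\cdot,0)$ vanishes to infinite order on $M$. So the $\phi_j=\hat f_0\,\overline{\sigma_1(D_j)}/q$ are Schwartz functions, and $\hat f_0=\sum_j\phi_j\,\sigma_1(D_j)$. By \eqref{local},
$$f=\sum_j[e(\phi_j)]\tD_j+k+[\psi],$$
where $\psi\in\cS$ vanishes at $t=0$. By \eqref{l1}, $\|k_t+[\psi]_t\|=O(\min(t,t^{-1}))$, so $k+[\psi]\in H$. Hence $T_f\in\cE$ and $\rho(T_f)=\hat f_0$.

\smallskip\noindent\emph{Finally, the density.} The closure of $\{T_f;\ f\in\cJ(G)\}$ contains $H$. Let $\phi\in C_c^\infty(\gA^*G\setminus M)$. All the $t$-derivatives of $e(\phi)$ of positive order vanish at $t=0$. Therefore $f=[e(\phi)]$ belongs to $\cJ(G)$, and $\rho(T_f)=\phi$. Such functions $\phi$ are dense in $F\simeq\cE/H$.
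\end{proof}

Let $1_n\in\cL(H)$ be the multiplication by the characteristic function of $[1/n,n]$. These projections converge strongly to $1$, and $T_f^*1_nT_g=\int_{1/n}^nf_t^*g_t\,dt/t$. For $f,g\in\cJ(G)$ and $P\in\Psi^*(G)$, we thus have
$$\langle T_f|T_g\rangle=\int_0^\infty f_t^*g_t\,\frac{dt}t\quad\text{(strict convergence)},\qquad T_fP=T_{(f_tP)_t}.$$
The left action is induced by $(af)_t=a_tf_t$ and $(\lambda_uf)_t=f_{ut}$. So $\cE$ is the Hilbert module of \cite[Theorem~4.5]{DS}, and Theorem~\ref{main}.b) is \cite[Theorem~4.6]{DS}.

\begin{remark}
In \cite{DS}, the right action is defined by first proving that the dense subspace $\cJ(G)$ is itself stable under $\cP_0(G)$. This regularity property plays no role above, and we do not reprove it.
\end{remark}

\subsection{Stability}

The stability of $\cE$ is obtained in \cite{DS} from the functional calculus of a Laplacian on $G_{ad}$. It also follows from Lemma~\ref{orth} and two general results. The first one is used in a similar way for crossed products by flows in \cite{HSWW}.

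\begin{facts}\label{stablefacts}\leavevmode
\begin{enumerate}
\item (\cite[Theorem~2.1 and Proposition~2.2]{HR}) Let $A$ be a separable $C^*$-algebra. Suppose that for all $c\in A_+$ and $\varepsilon>0$ there is $y\in A$ with $y^*y=c$ and $\|c\,yy^*\|<\varepsilon$. Then $A$ is stable.
\item (\cite[Proposition~7.4]{La}) If $E$ is a full, countably generated Hilbert module over a $\sigma$-unital $C^*$-algebra $A$, then $\ell^2\otimes E\simeq\ell^2\otimes A$.
\end{enumerate}
\end{facts}

\begin{corollary}
The Hilbert module $\cE$ is isomorphic to $\ell^2\otimes\Psi^*(G)$. Consequently there is an isomorphism $J(G)\rtimes\R_+^*\simeq\Psi^*(G)\otimes\cK$, which maps $J_0(G)\rtimes\R_+^*$ onto $C^*(G)\otimes\cK$.
\end{corollary}
\begin{proof}
The closure of $\cE_c$ in $J(G)$ contains $J_0(G)$, so it equals $J(G)$ by Lemma~\ref{dense}. Hence the products $hf$, with $h\in C^*(\R_+^*)$ and $f\in\cE_c$, span a dense subspace of $C$. By Lemma~\ref{orth},
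$$\|(hf)\lambda_u(h'g)^*\|\le\|h\|\,\|f\alpha_u(g^*)\|\,\|h'\|\longrightarrow0\quad(u\to\infty).$$
By density, $\|c\lambda_uc^*\|\to0$ for every $c\in C$. For $c\ge0$, the element $y=\lambda_uc^{1/2}$ satisfies $y^*y=c$ and $\|c\,yy^*\|=\|c\lambda_uc\|$. So $C=\cK(\cE)$ is stable by Facts~\ref{stablefacts}.a).

Its multiplier algebra $\cL(\cE)$ then contains a sequence of isometries $v_n$ with $\sum v_nv_n^*=1$ strictly, whence $\cE\simeq\ell^2\otimes\cE$. We conclude by Facts~\ref{stablefacts}.b) and Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AMMS} J.~Aastrup, S.~T.~Melo, B.~Monthubert and E.~Schrohe, Boutet de Monvel's calculus and groupoids I. \emph{J. Noncommut. Geom.} 4 (2010), 313--329.

\bibitem{AMY} I.~Androulidakis, O.~Mohsen and R.~Yuncken, A pseudodifferential calculus for maximally hypoelliptic operators and the Helffer--Nourrigat conjecture. arXiv:2201.12060.

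\bibitem{Co} A.~Connes, Sur la th\'eorie non commutative de l'int\'egration. \emph{Lecture Notes in Math.} 725 (1979), 19--143.

\bibitem{Cr} C.~Cren, Filtered calculus and crossed products by $\R$-actions. arXiv:2308.13532.

\bibitem{DS} C.~Debord and G.~Skandalis, Adiabatic groupoid, crossed product by $\R_+^*$ and pseudodifferential calculus. \emph{Adv. Math.} 257 (2014), 66--91. Our references follow the numbering of the preprint arXiv:1307.6320.

\bibitem{DS2} C.~Debord and G.~Skandalis, Pseudodifferential extensions and adiabatic deformation of smooth groupoid actions. \emph{Bull. Sci. Math.} 139 (2015); arXiv:1412.1998.

\bibitem{EY} E.~van Erp and R.~Yuncken, A groupoid approach to pseudodifferential calculi. \emph{J. Reine Angew. Math.} 756 (2019), 151--182.

\bibitem{Ew} E.~Ewert, Pseudodifferential operators on filtered manifolds as generalized fixed points. \emph{J. Noncommut. Geom.} 17 (2023); arXiv:2110.03548.

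\bibitem{HSWW} I.~Hirshberg, G.~Szab\'o, W.~Winter and J.~Wu, Rokhlin dimension for flows. \emph{Comm. Math. Phys.} 353 (2017), 253--316.

\bibitem{HR} J.~Hjelmborg and M.~R{\o}rdam, On stability of $C^*$-algebras. \emph{J. Funct. Anal.} 155 (1998), 153--170.

\bibitem{La} E.~C.~Lance, \emph{Hilbert $C^*$-modules}. London Math. Soc. Lecture Note Series 210, Cambridge University Press, 1995.

\bibitem{Me} R.~Meyer, Generalized fixed point algebras and square-integrable group actions. \emph{J. Funct. Anal.} 186 (2001), 167--195.

\bibitem{Mo} O.~Mohsen, Microlocal maximal hypoellipticity from the geometric viewpoint: I. arXiv:2601.22122.

\bibitem{MP} B.~Monthubert and F.~Pierrot, Indice analytique et groupo\"{\i}des de Lie. \emph{C. R. Acad. Sci. Paris S\'er. I} 325 (1997), 193--198.

\bibitem{Na} M.~Naraghi, Exact sequence of $0$-order pseudodifferential operators on a Lie groupoid. arXiv:2601.03960.

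\bibitem{NWX} V.~Nistor, A.~Weinstein and P.~Xu, Pseudodifferential operators on differential groupoids. \emph{Pacific J. Math.} 189 (1999), 117--152.

\bibitem{Ri} M.~A.~Rieffel, Proper actions of groups on $C^*$-algebras. In \emph{Mappings of operator algebras}, Progr. Math. 84, Birkh\"auser, 1990, 141--182.

\bibitem{St} E.~M.~Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}. Princeton University Press, 1993.

\bibitem{Va} S.~Vassout, Unbounded pseudodifferential calculus on Lie groupoids. \emph{J. Funct. Anal.} 236 (2006), 161--200.

\end{thebibliography}
\end{document}
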